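\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{OADP manifolds of Picard number greater than one}
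\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension $n$, the smooth varieties with one apparent double point and Picard number at least two. They are the rational normal scrolls, the Edge varieties, and one more infinite series, made of scrolls over the plane of degree $(n^2+n+4)/2$. Any other smooth OADP variety is a prime Fano manifold of index at least $n/2$, subject to a divisibility condition. This gives the full list of smooth OADP varieties in dimensions $5$ and $9$, and in infinitely many other dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^{2n+1}$ be an irreducible, non--degenerate complex variety of dimension $n$. When a general point of $\PP^{2n+1}$ lies on exactly one secant line of $X$, one says that $X$ has \emph{one apparent double point}, or is OADP. We speak of an \emph{OADP manifold} if $X$ is also smooth. These varieties are rational. They are tied to Cremona transformations and to Jordan algebras (see \cite{AR,CR}), and have lately been applied to questions of stable rationality (see \cite{TZ}).

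The problem of listing them starts with Severi \cite{Se}, whose treatment of surfaces was completed by Russo \cite{Ru}. Besides rational normal scrolls, two series of examples exist in all dimensions, namely the divisors of type $(0,2)$ and $(1,2)$ on $\PP^1\times\PP^n$, found by Edge \cite{Ed}. Ciliberto, Mella and Russo \cite{CMR} record Sernesi's question whether all OADP manifolds come from these. They show that in dimension three there is exactly one further family, a scroll of degree $8$ over $\PP^2$, and they describe Zak's sporadic examples of Picard number one. Singular surfaces and threefolds are studied in \cite{CR,Ce}. In arbitrary dimension the available classifications concern special classes: small degree \cite{AR}, Mukai varieties \cite{CMR}, and the \emph{hyperplane case} of Ciliberto and Russo \cite{CR}, in which the fundamental hypersurface (see \S\ref{ssec:curves}) has degree $\delta=1$.

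Our main result, Theorem \ref{thm:main}, is the classification of all OADP manifolds of Picard number at least two, with no hypothesis on the dimension, on the degree or on $\delta$. Such a manifold is a rational normal scroll, an Edge variety, or a scroll $\PP(\cE)$ over $\PP^2$, where
\[
0\to\cO(-1)^{n-1}\to\cO(1)^2\oplus\cO^{2n-4}\to\cE\to0.
\]
The last scrolls exist for every $n\ge3$ (see \S\ref{sec:scrolls}), so the threefold of degree $8$ is the first member of an infinite series. The remaining OADP manifolds are prime Fano manifolds for which $2\delta+1$ divides $n+3$. We do not classify these in general. The divisibility is however enough to finish the classification when $n+3$ is a power of $2$ or three times a power of $2$ (see Corollary \ref{cor:dim}).

The proof starts from the tangential projection $X\dashrightarrow\PP^n$ at a general point $x$, which is the main tool of \cite{CMR,CR}. In \S\ref{sec:tang} we show that its inverse contracts only the fundamental hypersurface. Lines of $\PP^n$ therefore become curves of degree $2\delta+1$ with a $\delta$--fold point at $x$. These curves force the nef value of $X$ to be at least $n/2$, and they bound the multiplicities of all divisors at $x$. In \S\ref{sec:nef} we prove that the nef value morphism is not birational. In \S\ref{sec:fib} we find lines transversal to its fibres and conclude that its image is a point, a line or a plane. The singular varieties met on the way are handled with the sharp bend and break of Jovinelly, Lehmann and Riedl \cite{JLR} and a variant of it, proved in \S\ref{ssec:bb}.

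\section{Preliminaries}

Varieties are complex and projective. A \emph{ray} is a $K$--negative extremal ray. Its \emph{length} is the least anticanonical degree of a rational curve in it, and a curve of that degree is a \emph{minimal curve} of the ray. We write $\PP(\cE)$ for the bundle of rank one quotients, and we often omit pull--backs.

\subsection{Families of rational curves}

Given a rational curve $\sigma$ on a normal variety $Y$, fix a component of the space of rational curves containing it. We call $\sigma$ \emph{unsplit} if this component is proper. We let $\Loc(\sigma)$ be the union of its members and $\Loc(\sigma)_F$ the union of those meeting a subset $F$. If $\Loc(\sigma)=Y$, then $\sigma$ is \emph{covering}. The following facts are standard (see \cite[II.4, IV.2]{Ko}, \cite[\S5]{ACO}, \cite[\S3]{Oc2}).

\begin{lemma}\label{lem:loc}
Let $\sigma$ be unsplit, let $y\in\Loc(\sigma)$ and let $F$ be a subvariety meeting $\Loc(\sigma)$.
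\begin{itemize}
\item[(i)] Every curve in $\Loc(\sigma)_F$ is numerically $\lambda\Gamma+\mu\sigma$, with $\Gamma$ a curve in $F$ and $\lambda\ge0$. Hence a divisor which is nef on $F$ and trivial on $\sigma$ is nef on $\Loc(\sigma)_F$.
\item[(ii)] If $Y$ is smooth along $\sigma$, then $\dim\Loc(\sigma)_y\ge-K_Y\cdot\sigma-1+\codim\Loc(\sigma)$.
\item[(iii)] If $Y$ is smooth and no curve in $F$ is proportional to $\sigma$, then every component of $\Loc(\sigma)_F$ has dimension at least $\dim F-K_Y\cdot\sigma-1$.
\end{itemize}
\end{lemma}

We also use the Main Theorem of \cite{CMSB}: if a family of rational curves on a normal variety joins two general points, and its members through a general point do not split, then it is the family of lines of a projective space.

\begin{lemma}\label{lem:div}
Let $Y$ be $\mathbb Q$--factorial and canonical, of dimension $m$. Let $R$ be unsplit and covering, with $\dim\Loc(R)_y\ge m-1$ for general $y$. Then $R$ spans a ray and $-K_Y\cdot R\ge m$.
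\end{lemma}

\begin{proof}
The inequality holds on a resolution, where the general member is free, hence on $Y$. Let $D\subset\Loc(R)_y$ be a prime divisor. If $D\cdot R>0$, then $Y=\Loc(R)_D$ and $\rho(Y)=1$. If $D\cdot R=0$, then $D$ is nef, and $Y=\Loc(R)_\Gamma$ for any curve $\Gamma$ with $D\cdot\Gamma>0$. So $\rho(Y)=2$ and $R$ is extremal.
\end{proof}

\begin{lemma}\label{lem:int}
Let $X$ be smooth and rational. A $\mathbb Q$--divisor with integral degree on all very free rational curves is numerically equivalent to an integral divisor.
\end{lemma}

\begin{proof}
By smoothing combs, the degree is integral on all rational curves. Pull back to a variety obtained from $\PP^n$ by blowing up smooth centres. There rational curves generate the dual of the Picard group, so the pull--back is integral. Now push forward.
\end{proof}

\subsection{Bend and break}\label{ssec:bb}

Let $Y$ have dimension $m$, let $A$ be ample, and let $\Gamma$ be a curve in the smooth locus with $K_Y\cdot\Gamma<0$. By \cite{JLR}, every point of $\Gamma$ lies on a rational curve $R$ such that
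\begin{equation}\label{eq:jlr}
A\cdot R\le(m+1)\,\frac{A\cdot\Gamma}{-K_Y\cdot\Gamma}.
\end{equation}
We need to replace $m+1$ by $m$. The first inequality below is close to the main theorem of \cite{FJLR}, and the proof adapts the idea of \cite{JLR} of breaking off one curve at each of many points.

\begin{lemma}\label{lem:bb}
Assume in addition that $Y$ is normal and $Y\not\cong\PP^m$. Let $w$ be the least $A$--degree of a rational curve on $Y$. Then $-K_Y\cdot\Gamma\le m(A\cdot\Gamma)/w$. If $\Gamma$ is rational, then $-K_Y\cdot\Gamma\le m\lfloor(A\cdot\Gamma)/w\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $A$ embeds $Y$ in $\PP^N$, and replace $\Gamma$ by its normalization, of genus $g$. Rational curves of degree less than $2w$ are unsplit, so by \cite{CMSB} they do not join two general points. We deduce that any irreducible family of maps $\Gamma\to Y$ of degree $d$ has dimension at most $m(\lfloor d/w\rfloor+1)+g$.

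At the cost of $g$ parameters, fix the pull--back $\mathcal A$ of $A$. Let $Q$ be the closure of the family in the space of lines of $H^0(\mathcal A)^{N+1}$. If $u\in Q$ vanishes to order $\nu>0$ at $p$, a corresponding limit of graphs contains a connected rational cycle of degree $\nu$ over $p$. Hence $\nu\ge w$. Choose an irreducible closed $Q'\subset Q$ of codimension at most $2mj$, whose members vanish to order at least $2w$ at $j$ fixed points, with $j$ maximal.

For general $p,p'$ the evaluation $Q'\dashrightarrow Y\times Y$ is not dominant. Otherwise take its fibre over a general pair $(y,y')$ and let $p'$ tend to $p$. The limit has codimension $2m$ in $Q'$. For its members the cycle over $p$ contains $y$ and $y'$, so has degree at least $2w$, against the choice of $j$.

It follows that evaluation at $t$ general points maps the affine cone over $Q'$ to a set of dimension at most $tm+1$. Take $t=\lfloor d/w\rfloor-2j+1$. No member of $Q'$ vanishes at all these points, because $(2j+t)w>d$. So $\dim Q'\le tm$, and the bound follows.

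The maps $\Gamma\to Y$ depend on at least $-K_Y\cdot\Gamma+m(1-g)$ parameters. For $g=0$ this gives the second inequality. For the first, reduce modulo a general prime, which preserves the two properties of $w$ used above, and compose with high powers of Frobenius.
\end{proof}

\subsection{Extremal contractions}

Let $\varphi:Y\to Y'$ be the contraction of a $K$--negative face of a variety with canonical singularities.
\begin{itemize}
\item[(E1)] $\varphi$ has a section over every curve of $Y'$ (see \cite[Corollary 1.7]{HM}).
\item[(E2)] If $Y$ is locally factorial and $\varphi$ is the fibre type contraction of a ray, then $Y'$ is locally factorial and canonical, the preimage of a prime divisor is irreducible, and no divisor is mapped to codimension two or more. This follows from the contraction theorem and the rationality of the singularities of $Y'$.
\item[(E3)] Let $\varphi$ be supported by $K_Y+rH$, and let $F$ be a fibre with $0<\dim F\le r$, near which $Y$ is smooth and $H$ is a $\varphi$--ample line bundle. If $\varphi$ is birational, then near $F$ it is the blow--up of a smooth variety along a smooth centre of codimension $r+1$. If the general fibre is $\PP^{r-1}$ and $2r>\dim Y$, then near $F$ it is a projective bundle over a smooth base (see \cite[Theorem 4.1]{AW}).
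\end{itemize}

\begin{lemma}\label{lem:ray}
Let $Y$ be $\mathbb Q$--factorial of dimension $m\ge2$, either terminal or Gorenstein and canonical. Consider a ray of $Y$.
\begin{itemize}
\item[(i)] If it is birational, its length is at most $m-1$, and every point of its locus lies on a rational curve $R$ of the ray with $-K_Y\cdot R<m$.
\item[(ii)] If it is of fibre type with general fibre of dimension $d$, every point lies on a rational curve $R$ of the ray with $-K_Y\cdot R\le d+1$. If the length exceeds $m-1$, then $\rho(Y)=1$ or $Y$ is a $\PP^{m-1}$--bundle over a curve.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the normalization of a general fibre in a component of the locus, and let $\Gamma\subset F$ be a general complete intersection curve. Then $-K_F\cdot\Gamma\ge-K_Y\cdot\Gamma$, strictly in the birational case by the Lemma of \cite{Ka}. The curves $R$ are given by \eqref{eq:jlr} and specialization.

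Assume that the length exceeds $m-1$ and $\rho(Y)>1$. Then $\dim F=m-1$, and $F\cong\PP^{m-1}$ by Lemma \ref{lem:bb}. By the hypothesis on the singularities, $K_Y$ is Cartier along a general line of $F$. So this line has anticanonical degree $m$, which excludes the birational case. Thus $Y$ is fibred over a curve, with irreducible fibres. By adjunction the same argument applies to the normalization of every reduced fibre, and shows that its different is zero. Comparing $(-K_Y)^{m-1}$ we see that all fibres are reduced. Being Cohen--Macaulay and smooth in codimension one, they are normal, hence isomorphic to $\PP^{m-1}$.
\end{proof}

\section{The tangential projection}\label{sec:tang}

In this section $X\subset\PP^{2n+1}$ is an OADP manifold of dimension $n\ge2$, with hyperplane class $H$ and canonical class $K$. We take from \cite{CMR} the following properties.
\begin{itemize}
\item[(P1)] $h^0(X,H)=2n+2$, and the tangent spaces at two general points are disjoint.
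\item[(P2)] The projection of $X$ from a general tangent space is birational onto $\PP^n$.
\item[(P3)] If $X$ is a scroll over a curve, it is $S(1^{n-1},3)$ or $S(1^{n-2},2^2)$. If $X$ is swept out by a family of divisors each spanning a $\PP^n$, these are quadrics and $X$ is an Edge variety. All these varieties are OADP (see \cite[\S2]{CMR}).
\end{itemize}

\subsection{The inverse map}\label{ssec:curves}

Let $x\in X$ be a very general point, let $\tilde X=\Bl_x(X)$ with exceptional divisor $E$, and set $L=H-2E$. The projection from $T_{X,x}$ is the map $\tau:\tilde X\dashrightarrow\PP^n$ given by $|L|$. It maps $E$ onto the \emph{fundamental hypersurface}, whose degree we denote by $\delta$ (see \cite[\S2.5]{CR}).

\begin{proposition}\label{prop:C}
The map $\tau^{-1}:\PP^n\dashrightarrow\tilde X$ is an open immersion off a subset of codimension at least two. The image $C$ of a general line satisfies
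\[
L\cdot C=1,\qquad E\cdot C=\delta,\qquad -K_{\tilde X}\cdot C=n+1.
\]
\end{proposition}

\begin{proof}
Let $Z$ be the blow--up of $X\times X$ along the diagonal, with exceptional divisor $\mathbb E$. Let $q:Z\to X_2$ be the double cover of the Hilbert scheme of length two subschemes. The abstract secant variety $S$ is a $\PP^1$--bundle over $X_2$, and $\pi:S\to\PP^{2n+1}$ is birational. Let $\cT\subset Z$ be the proper transform of the divisor of pairs whose tangent spaces meet, and let $F$ be a component of $q(\cT)$. By Terracini's Lemma, $\pi$ is ramified along the preimage $S_F$ of $F$, so $S_F$ is $\pi$--exceptional.

\begin{claim}\label{cl:split}
If $q^*F=F'+F''$ is reducible, then $F'$ does not dominate both factors.
\end{claim}

\begin{proof}[Proof of the Claim]
The divisor $S_F$ is covered by rational curves $\Gamma$ contracted by $\pi$. Some effective exceptional divisor is $\pi$--antiample, so $S_F\cdot\Gamma<0$ for general $\Gamma$. Project $\Gamma$ to $F$ and lift it to $F'$. Near $\mathbb E$ the divisors $F'$ and $F''$ have conjugate equations, which agree on $\mathbb E$. Hence $(F''-\mathbb E)_{|F'}$ is effective, and $(F'+\mathbb E)\cdot\Gamma<0$.

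Now differentiate in the first variable, as in \cite{EKL}. Vector fields lift to $Z$ with simple poles along $\mathbb E$, which gives a map $p_1^*T_X\to\cO_{F'}(F'+\mathbb E)$. It is non--zero if $F'$ dominates the second factor. If $F'$ dominates the first, then $p_1^*T_X$ is nef on $\Gamma$. Together these would give $(F'+\mathbb E)\cdot\Gamma\ge0$.
\end{proof}

The variety $Z$ sits in $S$ as a divisor of class $2\pi^*\cO(1)-Q$, where $Q$ is the kernel of the map $\mathrm{Sym}^2(H^{[2]})\to(2H)^{[2]}$ of tautological bundles on $X_2$. Taking determinants, $q^*Q=p_1^*H+p_2^*H-2\mathbb E$. A general line of $\PP^{2n+1}$ lifts to a curve in $S$ which misses $Z$ and every $S_F$. So it has degree $2$ on $Q$ and degree $0$ on each $F$.

Since $X$ is rational, restriction to $\tilde X=p_1^{-1}(x)$ identifies the symmetric part of $\Pic(Z)$ with $\Pic(\tilde X)$. We get a linear form $\lambda$ on $\Pic(\tilde X)$ with $\lambda(L)\ne0$ and $\lambda(q^*F_{|\tilde X})=0$. By Claim \ref{cl:split}, only one component of $q^*F$ dominates the first factor. So the components of $q^*F_{|\tilde X}$ are permuted transitively by monodromy and have the same class. Thus $\lambda$ vanishes on every component of $\cT_x=\cT\cap\tilde X$.

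Fixed components of $|L|$ and divisors contracted by $\tau$ lie in $\cT_x$. For any prime divisor $\Theta\subset\PP^n$ we then have $\lambda(\tau^*\Theta)\neq0$, so $\tau^*\Theta$ has a component outside $\cT_x$. That component is the proper transform of $\Theta$. Hence $\tau^{-1}$ contracts no divisor, while $\tau$ contracts every component of $\cT_x$. The assertion follows.
\end{proof}

\subsection{Numerical consequences}

Let $\gamma\in N_1(X)$ be the class of the image of $C$, divided by $\delta$. Then
\begin{equation}\label{eq:gamma}
H\cdot\gamma=2+\frac1\delta,\qquad(K+tH)\cdot\gamma=2t-n+1-\frac{n+1-t}{\delta}.
\end{equation}
The curve $C$ is very free, so we may assume that it misses any given subset of codimension two. An effective divisor $D$ with multiplicity $\mu$ at $x$ has $D\cdot\gamma\ge\mu$.

\begin{lemma}\label{lem:sum}
Let $M$ be the pull--back of a nef and big line bundle under a surjective morphism $X\to Y$, with $\nu=\dim Y\ge1$. Then $M\cdot\gamma\ge1$, and $M\cdot\gamma\ge1+1/\delta$ if $\nu\ge2$. In particular $H$ is not the sum of two such divisors with $\nu\ge2$.
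\end{lemma}

\begin{proof}
Fix a rational $t\in(0,1)$ and a large divisible $a$. On $Y$, at least $(1-t^\nu)a^\nu/\nu!+o(a^\nu)$ independent sections of $aM$ vanish to order $at$ at the image of $x$. They give forms of degree $a(M\cdot C-t\delta)$ on $\PP^n$, which stay independent on a $\nu$--plane dominating $Y$. Hence $M\cdot C-t\delta\ge(1-t^\nu)^{1/\nu}$. Letting $t\to1$ we get $M\cdot C\ge\delta$, strictly if $\nu\ge2$.
\end{proof}

We call $Y$ \emph{admissible} if it is locally factorial and canonical, and there is a composition of contractions of rays $X\to Y$ which maps no divisor into $\Sing(Y)$. We call $Y$ \emph{special} if it is a projective space, a quadric, or a projective bundle over $\PP^1$.

On a projective space or a quadric, $h$ is the hyperplane class. For a quadric $h\cdot\gamma\ge2$, because of the tangent hyperplane sections. On a bundle over $\PP^1$ the nef cone is spanned by the fibre $\ff$ and by a tautological class $\xi$. Both are free, so they have degree at least $1$ on $\gamma$.

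\begin{lemma}\label{lem:adm}
Let $Y$ be admissible, of dimension $m\ge1$.
\begin{itemize}
\item[(i)] If $Y$ has a ray of length at least $m$, then $Y$ is special.
\item[(ii)] If $M$ is nef on $Y$, some ray has a minimal curve $R$ with $M\cdot R\le M\cdot\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:ray} we may assume $\rho(Y)=1$ and $Y\not\cong\PP^m$. Any very free curve of $X$ deforms to a curve $\Gamma$ mapping to the smooth locus of $Y$. Lemma \ref{lem:bb} with $A=-K_Y$ shows that $m$ divides $K_Y\cdot\Gamma$. By Lemma \ref{lem:int} and the contraction theorem, $m$ divides $K_Y$ in $\Pic(Y)$. So $Y$ is a quadric by \cite[Theorem 2]{Fu}.

(ii) If $Y$ is special, take a line, contained in a fibre in the bundle case. Otherwise all rays have length at most $m-1$. The map $\wedge^mT_{\tilde X}\to\cO(-K_Y)$ vanishes to order $m-1$ along $E$, and $T_{\tilde X}$ is ample on $C$. Hence $-K_Y\cdot\gamma>m-1$. By the cone theorem the image of $\gamma$ is $\eta+\sum a_jR_j$, with $\eta\in\overline{NE}(Y)$, $K_Y\cdot\eta\ge0$, $a_j\ge0$ and $R_j$ minimal curves. Then $\sum a_j>1$, and one of the $R_j$ will do.
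\end{proof}

\section{Scrolls over the plane}\label{sec:scrolls}

The threefold of degree $8$ lies on a cone over $\PP^1\times\PP^2$, and this is used in \cite[\S2]{CMR} to count its secant lines. The same idea works in any dimension. For $r=n-1\ge2$ consider on $\PP^2$ an exact sequence
\begin{equation}\label{eq:res}
0\to\cO(-1)^r\to\cO(1)^2\oplus\cO^{2r-2}\to\cE\to0.
\end{equation}

\begin{proposition}\label{prop:ex}
For a general map in \eqref{eq:res}, $\cE$ is a very ample vector bundle. Whenever it is so, $\PP(\cE)\subset\PP^{2n+1}$ is an OADP manifold of degree $(n^2+n+4)/2$.
\end{proposition}

\begin{proof}
A general map drops rank in codimension $r+1>2$, so $\cE$ is locally free. It is very ample if $H^0(\cE)\to\cE_{|\zeta}$ is onto for all subschemes $\zeta$ of length two. Let $\alpha$ be the $(2r-2)\times r$ matrix of linear forms in \eqref{eq:res}. Surjectivity fails only if, for some row vector $v\ne0$, the $r$ forms $v\alpha$ vanish on the line $\langle\zeta\rangle$. These are $2r$ conditions on $\alpha$, while $[v]$ and the line depend on $2r-1$ parameters. So this does not happen for general $\alpha$.

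Now let $\cE$ be very ample and $X=\PP(\cE)$. One has $H^0(\cE)^*=(\C^2\otimes\C^3)\oplus\C^{2r-2}$, and a point of $X$ over $[t]\in\PP^2$ has first component of the form $\lambda\otimes t$. The first component of a general point $p$ has rank two and determines a line $\Lambda\subset\PP^2$. Every secant line through $p$ is then a secant of $X_\Lambda=\PP(\cE_{|\Lambda})$. Since $h^0(\cE(-1))=2$, the span of $X_\Lambda$ is the $\PP^{2r+1}$ of all points whose first component is supported on $\Lambda$, and $p$ is general in it. As $X_\Lambda$ is a smooth rational normal scroll of dimension $r$, the secant exists and is unique by (P3). The degree is the coefficient of $t^2$ in $(1+t)^r(1-t)^{-2}$.
\end{proof}

\section{The nef value morphism}\label{sec:nef}

This section and the next prove the following classification.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{2n+1}$ be an OADP manifold of dimension $n\ge2$. Then $X$ is one of the following:
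\begin{itemize}
\item[(i)] a rational normal scroll $S(1^{n-1},3)$ or $S(1^{n-2},2^2)$;
\item[(ii)] an Edge variety, i.e.\ a divisor of type $(0,2)$ or $(1,2)$ on $\PP^1\times\PP^n$;
\item[(iii)] a scroll $\PP(\cE)$ over $\PP^2$, with $n\ge3$ and $\cE$ a very ample bundle as in \eqref{eq:res};
\item[(iv)] a Fano manifold with $\Pic(X)=\mathbb ZH$ and index $(n+k-1)/2$, where $k$ is a positive integer and $n+3=k(2\delta+1)$.
\end{itemize}
Conversely, all manifolds in {\rm(i)--(iii)} are OADP.
\end{theorem}

\subsection{First reductions}

The converse is (P3) and Proposition \ref{prop:ex}. The cases $n\le3$ are in \cite{Ru,CMR}, so let $n\ge4$. If $X$ has a ray of length at least $n$, it is special, and $h^0(H)=2n+2$ leaves only a scroll over $\PP^1$. From now on we assume that all rays have length at most $n-1$.

Let $i$ be the least number such that $N=K+iH$ is nef. By \eqref{eq:gamma}, $i>(n-1)/2$. So the minimal curve of an $N$--trivial ray is a line, and $i$ is an integer with $n/2\le i\le n-1$. Set $k=2i-n+1\ge1$. Then
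\begin{equation}\label{eq:N}
N\cdot\gamma=k-\frac{n+1-i}{\delta}<k.
\end{equation}
Let $f:X\to B$ be the contraction defined by $N$, so that $N=f^*A$ with $A$ an ample line bundle.

Suppose that $B$ is a point. If $\rho(X)=1$, then $H$ generates $\Pic(X)$, and \eqref{eq:N} gives $n+1-i=k\delta$. This is case (iv). Fano manifolds with $-K=iH$, $2i\ge n\ge4$ and $\rho\ge2$ are classified: see \cite{Wi1,Wi2} for $2i>n$, and \cite{Mu,Wi4,Oc1} for $2i=n$. Each of them is of one of these kinds:
\begin{itemize}
\item a product of two manifolds;
\item a double cover of, or a complete intersection in, a product of two projective spaces of dimension at least two, with $H=\cO(1,1)$;
\item the blow--up of a quadric along a linear subspace or a linear section, with exceptional divisor $W$ and $H=h+(h-W)$;
\item a bundle $\PP(\cE)$ over a projective space or a quadric, with $\cE(-1)$ globally generated and $H=h+(H-h)$.
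\end{itemize}
Lemma \ref{lem:sum} excludes all of them except the fourfolds $\PP^1\times Y$. For these, (P1) makes $Y$ a cubic threefold, against (P3).

So we may assume $\dim B>0$. Then Lemma \ref{lem:sum} and \eqref{eq:N} give
\[
k\ge2,\qquad\text{that is,}\qquad 2i\ge n+1.
\]

\subsection{The birational case}

\begin{proposition}\label{prop:bir}
The morphism $f$ is not birational.
\end{proposition}

\begin{proof}
Suppose it is. Run the minimal model program $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $H'=H+\epsilon D$, where $D$ is a very general real class and $0<\epsilon\ll1$. By finiteness of models \cite{BCHM}, it does not depend on $\epsilon$ and its thresholds $t'_j$ strictly decrease. It ends with a ray of fibre type. By \eqref{eq:gamma}, the limits $t_j$ of the $t'_j$ for $\epsilon\to0$ satisfy $i=t_0\ge t_1\ge\cdots>(n-1)/2$.

Let $m\ge1$ be the first index for which the locus of the ray $\mathcal R$ chosen on $X_m$ meets the set $\Sigma$ where $X_m\dashrightarrow X$ is not a local isomorphism. Put $t=t_m$ and $t'=t'_m$, and let $K_m,H_m,H'_m$ be the transforms of $K,H,H'$. The first $m$ steps replace pairwise disjoint closed sets $W_j\subset X$, with union $W$, by sets $\Sigma_j$ with union $\Sigma$.

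For $j<m$, Lemma \ref{lem:ray}(i) shows that the $j$--th ray is spanned by a line $\ell_j$. So $t_j=-K\cdot\ell_j$ is an integer and $t_j\ge n/2$. By a \emph{fibre of $W_j$} we mean a non--trivial fibre of the contraction of this ray. Each component $F$ of it has $\dim F\ge t_j-1+\codim W_j$ (see \cite{Wi3}). If $W_j$ is a divisor, set $d_j=-W_j\cdot\ell_j$. Adjunction and \eqref{eq:jlr} on the general fibre give
\begin{equation}\label{eq:d}
t_j+d_j\le\dim F+1.
\end{equation}
The $j$--th step is trivial for $K+t_jH$. So, by the negativity lemma, a curve $\sigma\not\subset W$ and its transform $R\subset X_m$ satisfy
\begin{equation}\label{eq:Delta}
H_m\cdot R=H\cdot\sigma+\sum\Delta_j,\qquad-K_m\cdot R=-K\cdot\sigma+\sum t_j\Delta_j,
\end{equation}
where $\Delta_j\ge0$, and $\Delta_j>0$ exactly when $\sigma$ meets $W_j$. If $W_j$ is a divisor, then $\Delta_j=W_j\cdot\sigma/d_j$, and with this value \eqref{eq:Delta} also holds for $\sigma\subset W_j$. Analogous formulas hold for $H'$ and the $t'_j$. If $R\in\mathcal R$ and $l$ is the least index such that $\sigma$ meets $W_l$, then \eqref{eq:Delta} gives
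\begin{equation}\label{eq:lower}
-K\cdot\sigma\ge t_l\,H\cdot\sigma-(t_l-t)\,H_m\cdot R.
\end{equation}

\begin{claim}\label{cl:1}
Let a line $\sigma\not\equiv\ell_j$ meet a component $F$ of a fibre of $W_j$.
\begin{itemize}
\item[(a)] One has $-K\cdot\sigma\le n-\dim F$.
\item[(b)] If $-K\cdot\sigma\ge n-t_j$, then equality holds, and near that fibre the $j$--th step is the blow--up of a smooth variety along a smooth centre. In particular $d_j=1$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the Claim]
(a) Otherwise $X=\Loc(\sigma)_F$. So $\rho(X)=2$, and the class $M_1$ with $M_1\cdot\sigma=0$, $M_1\cdot\ell_j=1$ is nef. The contraction $X\to Y$ of $\sigma$ is finite and surjective on $F$. Its fibres are unions of cones $\Loc(\sigma)_y$ with $y\in F$, hence have dimension $n-\dim F=-K\cdot\sigma-1$. Thus $X=\PP(\cE)$ over $Y$, with $H$ tautological (see \cite[Lemma 2.12]{Fu}). The class $M_2=H-M_1$ is a positive multiple of $K+t'_jH'$. So it is nef on $W_j$ and positive on curves not contained in $W_0\cup\dots\cup W_j$.

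Take a non--constant map $\PP^1\to Y$ of $M_1$--degree $\mu$, and write the pull--back of $\cE$ as $\bigoplus\cO(e_a)$. The subscroll given by the summands with $e_a\le\mu$ contains every curve of $M_2$--degree at most $0$, in particular one over $F$. It is also covered by such curves, so it maps into $W_j$. Therefore $\min e_a=\mu$. It follows that $M_1$ has integral degree, and $M_2$ non--negative degree, on all rational curves of $X$. Applied to $\ell_0$, this gives $j=0$. Then $X$ is Fano and $H=M_1+M_2$ is a sum of nef integral divisors, with $M_2$ big and $\dim Y\ge2$. This contradicts Lemma \ref{lem:sum}.

(b) By Lemma \ref{lem:loc}(iii), $\Loc(\sigma)$ is $X$ or a divisor. Since all curves in the connected fibre are proportional, $\Loc(\sigma)$ meets every component of it. By (a) the fibre has dimension $t_j$, and (E3) applies.
\end{proof}

\begin{claim}\label{cl:2}
A rational curve $R\in\mathcal R$ which meets $\Sigma$ has $H_m\cdot R\ge2$.
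\end{claim}

\begin{proof}[Proof of the Claim]
Assume $H_m\cdot R<2$. If $R\not\subset\Sigma$, its transform $\sigma$ is a line, and \eqref{eq:lower} gives $-K\cdot\sigma\ge2t-t_l>n-1-t_l$. By Claim \ref{cl:1}(b), $\Delta_l\ge1$, a contradiction.

Let $R\subset\Sigma_j$. The divisor $N'=K+t'_jH'$ comes from the base of the $j$--th contraction, where $R$ is not contracted. By (E1) there are rational curves $\sigma\subset W_j$, not contained in a fibre, with
\[
N'\cdot\sigma\le N'\cdot R=(t'_j-t')\,H'_m\cdot R.
\]
Take one of least degree. If $H\cdot\sigma\ge2$, then $(K+t'H')\cdot\sigma<0$, so $-K\cdot\sigma\ge n$. As $K+t'H'$ is non--negative on curves not contained in $W$, all deformations of $\sigma$ lie in $W_j$. As $N'$ is nef on $W_j$, the curve $\sigma$ is unsplit. This contradicts Lemma \ref{lem:loc}(ii).

So $\sigma$ is a line. Letting $\epsilon\to0$ we find \eqref{eq:lower} with $l=j$, and Claim \ref{cl:1}(b) gives $-K\cdot\sigma=n-t_j$ and $d_j=1$. Now $K_m$ and $H_m$ are Cartier along $\Sigma_j$. Hence $H_m\cdot R=1$ and $t$ is an integer, and \eqref{eq:lower} forces $t=t_j=n/2$. Since $K_m+t'H'_m$ is nef, the displayed inequality yields $H_m\cdot\sigma\le1$, that is, $W_j\cdot\sigma\le0$. For $y\in\sigma$, the set $\Loc(\sigma)_y$ therefore lies in $W_j$ and is finite over $\Sigma_j$, which has dimension $n/2-1$. By Lemma \ref{lem:loc}(ii), $\sigma$ is covering. This contradicts Claim \ref{cl:1}(a) for $W_0$, because $t_0>n/2$.
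\end{proof}

If $n=4$, then $t\ge2$. Indeed in this case there are no flips, and the steps with $t_j=3$ are blow--ups of smooth points. So $K_m+2H_m$ is Cartier, of degree less than $1$ on $\gamma$. By Lemma \ref{lem:sum} it is not nef and big, as it would be for $t<2$.

\begin{claim}\label{cl:3}
Let $R\in\mathcal R$ be a rational curve through $z\in\Sigma_j$. Assume that either
\begin{itemize}
\item[(a)] $H_m\cdot R=2$ and $R\not\subset\Sigma$, or
\item[(b)] $\rho(X_m)=1$ and $H_m\cdot R<2+2/(n-1)$.
\end{itemize}
Then $t=n/2$, the variety $X_m$ is smooth at $z$, and near $z$ the variety $X$ is its blow--up along the smooth centre $\Sigma_j$.
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{eq:Delta} and Claim \ref{cl:1}(b), it suffices to find a line $\sigma$ over the class of $R$, through the fibre corresponding to $z$, with $\Delta_j=1$ and all other $\Delta_l=0$. In case (a) the transform of $R$ is such a line, by \eqref{eq:lower} and Claim \ref{cl:1}(b).

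In case (b) there are no flipped curves on $X_m$, so all steps are divisorial. Among the rational curves which meet the fibre over $z$ and push forward to the class of $R$, take one, $\sigma$, of least degree. By Claim \ref{cl:2}, its deformations through a point $y$ of that fibre do not split. Since $t_l\le n-1$, \eqref{eq:lower} and integrality give
\[
-K\cdot\sigma\ge n-1+(H\cdot\sigma-2)\,t_l.
\]
Suppose $H\cdot\sigma\ge2$. The deformations through $y$ fill a variety of dimension at least $-K\cdot\sigma-1$, which meets a fibre component $F\ni y$ in a finite set. So $-K\cdot\sigma=n-1$ and $\dim F=t_j=2$, whence $d_j=1$. If $\sigma\not\subset W_j$, then $H_m\cdot R\ge3$. If $\sigma\subset W_j$, then $H_m\cdot R=2$ and $-K\cdot\sigma\ge2t>n-1$. Both are absurd.

So $\sigma$ is a line and $-K\cdot\sigma\ge n-1-t_l$. Let $F$ be a fibre component of $W_l$ met by $\sigma$. By Claim \ref{cl:1}(a) and \eqref{eq:d}, $d_l\le2$. All components of $\Loc(\sigma)_F$ have dimension at least $n-2$. If $\sigma$ met a fibre component $F'$ of another $W_a$, then $F'\cap\Loc(\sigma)_F$ would be finite by Lemma \ref{lem:loc}(i). This forces $\dim F=t_l$ and $\dim F'=t_a=2$, hence $d_l=d_a=1$ and $H_m\cdot R\ge3$. So only $W_j$ is met, and $\Delta_j\in\frac12\mathbb Z$. The only value to exclude is $\Delta_j=3/2$, with $n=4$. In that case $\dim F=3$ and $t=t_j=2$, so $-K\cdot\sigma=2$, against Claim \ref{cl:1}(a).
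\end{proof}

We now show that $t\ge n/2$. If not, $n\ge5$ and $2t$ is not an integer. Let $R$ be a minimal curve of $\mathcal R$. If $-K_m\cdot R\le n-1$, then $R$ misses $\Sigma$ by Claim \ref{cl:2} and is a line, so $t$ is an integer. Hence the length exceeds $n-1$. The value of $t$ rules out $\PP^n$ and projective bundles over curves. By Lemmas \ref{lem:ray} and \ref{lem:bb}, $\rho(X_m)=1$ and $-K_m\cdot R\le n$. By Claim \ref{cl:3}(b), $R$ misses $\Sigma$. Then $H_m\cdot R$ is $1$ or $2$, and $2t$ is an integer, a contradiction.

By Claim \ref{cl:2}, rational curves of $\mathcal R$ meeting $\Sigma$ now have anticanonical degree at least $n$. By Lemma \ref{lem:ray}, $\mathcal R$ contracts $X_m$ to a curve or to a point.

\smallskip
\emph{Contraction to a curve.} Rational curves $R\in\mathcal R$ with $-K_m\cdot R\le n$ cover $X_m$. Every covering family has a limit meeting $\Sigma$. So $H_m\cdot R=2$, $t=n/2$, and the curves $R$ through a general point do not split. By Claim \ref{cl:3}(a) they lie in the smooth locus. Hence they fill the general fibre, which is $\PP^{n-1}$ by \cite{CMSB}. Any $z\in\Sigma$ is joined to a general point of its fibre by a limit of lines, which is irreducible by Claim \ref{cl:2}. Thus Claim \ref{cl:3}(a) applies to all $z\in\Sigma$, and $X_m$ is smooth. By Tsen's theorem $\mathcal R$ has length $n$, so $X_m$ is a $\PP^{n-1}$--bundle over $\PP^1$.

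Let $u=\lceil n/2\rceil$ and write $K_m+uH_m=(2u-n)\xi+\kappa\ff$. On $X$, the divisor $K+uH$ exceeds this one by $\sum(t_j-u)W_j\ge0$. So \eqref{eq:gamma} gives $\kappa\le0$. Let $s$ be a section with $\xi\cdot s=0$; then $-K_m\cdot s\le2$. If $H_m\cdot s\ge1$, we get $\kappa\ge u-2$. Otherwise take a rational curve $\sigma\subset X$ of least degree over the class of $s$. It is unsplit, so $-K\cdot\sigma\le2$, and it lies in some $W_j$ with $W_j\cdot\sigma<0$. Again $\kappa\ge(K+uH)\cdot\sigma\ge u-2$. Hence $n=4$ and $K_m+2H_m=0$, so $X_m=\PP^1\times\PP^3$ with $H_m=\cO(1,2)$. But $\Sigma_0$ is a point, and the transform of the horizontal line through it has $H$--degree at most $0$. This is absurd.

\smallskip
\emph{Contraction to a point.} By Lemma \ref{lem:ray}(ii), Claim \ref{cl:3}(b) applies to all $z\in\Sigma$. So $X_m$ is smooth and $-K_m=\frac n2H_m$. Let $Z=\Sigma_0$, of dimension $n-1-i$. Fix $z\in Z$, with fibre $F$. Since $F$ is a linear space, $H\otimes\mathcal I_F$ is globally generated. We check that $H_m\cdot\Gamma\ge2\mu$ for every curve $\Gamma$ with multiplicity $\mu>0$ at $z$.

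If $\Gamma\not\subset Z$, both $H$ and $W_0$ have degree at least $\mu$ on its transform, which suffices. Let $\Gamma\subset Z$. By Claim \ref{cl:2}, rational curves in $Z$ have $H_m$--degree at least $2$. This settles the case in which $Z$ is a projective space. Otherwise $K_Z+\frac12(\dim Z)H_m$ is nef by \cite{CMSB}. The bundle $N_Z^*\otimes H_m$ has rank $i+1$ and is generated off $z$ by sections vanishing at $z$. Taking its degree,
\[
(i+1)\mu\le\Bigl(\bigl(i+1-\tfrac n2\bigr)H_m-K_Z\Bigr)\cdot\Gamma\le\tfrac{i+1}2\,H_m\cdot\Gamma,
\]
as required.

Therefore $\Bl_z(X_m)$ is Fano. By \cite{BCW}, a manifold of dimension at least three and Picard number one with this property is a projective space or a quadric. So $X_m$ is a quadric and $H_m=2h$. The lines through $z$ sweep out an ample divisor, and by \eqref{eq:Delta} they meet no other $\Sigma_j$. The other centres are thus points, and all $t_j$ with $j<m$ equal $i$. Then $N=(k-1)h$ and $N\cdot\gamma\ge2(k-1)\ge k$, contradicting \eqref{eq:N}.
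\end{proof}

\section{The fibred case}\label{sec:fib}

It remains to treat the case $0<b=\dim B<n$. The general fibre $G$ of $f$ has dimension $g=n-b$ and $-K_G=iH_{|G}$. Hence $g\ge i-1\ge2$.

\subsection{Horizontal lines}\label{ssec:hor}

If $b=1$, then $B=\PP^1$. If $b\ge2$, then $f$ contracts a single ray. Indeed $2i>g+2$, so $\rho(G)=1$ by \cite{Wi1}, and $G$ is covered by lines $\ell$. A contracted ray not containing $\ell$ would be birational, with a fibre $F$ of dimension at least $i$. Then $\Loc(\ell)_F$ would have dimension at least $2i-1\ge n$, although it lies in a fibre of $f$. So $B$ is admissible by (E2).

Let $w$ be the least $A$--degree of a rational curve on $B$. By \eqref{eq:N} and Lemma \ref{lem:adm}(ii), or Lemma \ref{lem:sum} if $b=1$, we have $w\le k-1$. Let $R\subset B$ be any rational curve with $A\cdot R=w$. By (E1) there is a rational curve $\sigma\subset X$ with $f_*\sigma\equiv R$. We take one of least degree, so that it is unsplit, and we replace $R$ by $f(\sigma)$.

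Since $f$ is finite on $\Loc(\sigma)_y$, we have $-K\cdot\sigma\le b+1<n$. On the other hand $-K\cdot\sigma=iH\cdot\sigma-w$, which is at least $n$ if $H\cdot\sigma\ge2$. Hence $\sigma$ is a line, and
\begin{equation}\label{eq:sigma}
b-1\le n-i\le-K\cdot\sigma=i-w\le b+1.
\end{equation}
Set $M=H-A/w$. It is trivial on $\sigma$ and ample on the fibres of $f$. If $M$ is nef, then $-K=iM+(i-w)A/w$ is ample. So the base point free theorem and Lemma \ref{lem:sum} give:
\begin{equation}\label{eq:M}
\text{if }b\ge2,\text{ then }M\text{ is not both nef and integral.}
\end{equation}

\begin{proposition}
If $b=1$, then $X$ is an Edge variety.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, $i\ge n-2$. If $i=n-1$, then $G$ is a quadric and (P3) applies. If $i=n-2$, then $-K\cdot\sigma=2$, so $X=\Loc(\sigma)_G$ and $M=H-G$ is nef. Kodaira vanishing gives $H^1(M)=H^1(M-G)=0$. Hence $2n+2=h^0(H)\ge2h^0(H_{|G})$. So $G$ is a cubic hypersurface in a $\PP^n$, against (P3).
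\end{proof}

Let $b\ge2$ from now on. We refer to $g=i-1$ as the \emph{scroll case}. In this case, by (E3), $f$ is a projective bundle $\PP(\cE)$ over a smooth base, with $\det\cE=A-K_B$, away from the \emph{jumping fibres}, which have a component $F$ of dimension at least $i+1$. By (E2) these lie over a set of codimension at least four. By Lemma \ref{lem:loc}:
\begin{itemize}
\item[(J)] if $\Loc(\sigma)$ contains a jumping fibre, then $-K\cdot\sigma=b-1$ and $X=\Loc(\sigma)_F$, so $\rho(B)=1$ and $M$ is nef.
\end{itemize}
If $f$ is a bundle over $R$ and $\cE$ has degree $i$ on $R$, its pull--back to $\PP^1$ is $\cO(1)^i$. Then $f^{-1}(R)$ is swept out by lines of class $\sigma$. Applying Lemma \ref{lem:loc}(i) repeatedly we get:
\begin{itemize}
\item[(U)] if $f$ is a bundle, and $B$ is connected by chains of rational curves of $A$--degree $w$ on which $\cE$ has degree $i$, then $M$ is nef.
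\end{itemize}

\subsection{The base}

\begin{proposition}\label{prop:base}
One has $B\cong\PP^b$.
\end{proposition}

\begin{proof}
Assume first that $B$ is not special, so that its rays have length at most $b-1$.

\begin{claim}\label{cl:4}
We are in the scroll case and $w=k-1$. Every $R$ as in \S\ref{ssec:hor} has $-K_B\cdot R=b-1$. Either $\sigma$ is covering, or $R$ is a line in a divisor $D\cong\PP^{b-1}$, contained in the smooth locus of $B$, with normal bundle $\cO(-1)$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Lemma \ref{lem:div}, the deformations of $R$ through a general point of $B$ do not fill a divisor. With Lemma \ref{lem:loc}(ii) this gives $-K\cdot\sigma\le b-1$, and the first assertion follows from \eqref{eq:sigma}. It also shows that, if $\sigma$ is not covering, then $\Loc(\sigma)=f^{-1}(D)$ for a divisor $D$ dominated by each $\Loc(\sigma)_y$. By (J) there are no jumping fibres over $D$.

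In either case $f$ is a bundle over a smooth base along the general $R$. Lemmas \ref{lem:loc}(ii) and \ref{lem:div} give $-K_B\cdot R\le b-1$. Equality holds because $\cE$ has degree $w-K_B\cdot R\ge i$ on $R$.

Let $\sigma$ be non--covering. By \cite{CMSB} the normalization of $D$ is $\PP^{b-1}$, and its lines have the class of $R$. Over any such line we have a Segre variety $\PP^1\times\PP^{i-1}$, mapped linearly to $X$. Its image contains two disjoint fibres, hence spans a $\PP^{2i-1}$, so the map is an embedding. Thus every line is embedded in $B$, and $D\cong\PP^{b-1}$. Adjunction gives the normal bundle.
\end{proof}

Set $P=(b-1)A+(k-1)K_B$. By Claim \ref{cl:4}, a rational curve $R'\subset B$ with $-K_B\cdot R'\le b-1$ satisfies
\begin{equation}\label{eq:gap}
P\cdot R'\ge b-1,\qquad\text{or}\qquad P\cdot R'=0,\quad A\cdot R'=w,\quad-K_B\cdot R'=b-1.
\end{equation}
So $P$ is nef by the cone theorem. We saw in the proof of Lemma \ref{lem:adm} that $-K_B\cdot\gamma>b-1$. With \eqref{eq:N} this gives $P\cdot\gamma<b-1$.

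Contract $P$--trivial rays, one after another, until none is left, obtaining $B\to\cdots\to Y$. Suppose that the steps up to $B'$ blow down disjoint divisors $D$ as in Claim \ref{cl:4}, and consider the next ray.

If its length is at most $b-1$, then by \eqref{eq:gap} its minimal curve misses the centres and has $A$--degree $w$. So either we blow down one more such divisor, or $\sigma$ is covering. In the latter case $B'=B$, the ray is of fibre type with image of dimension at most two, and by (J) either $B$ is smooth or $\rho(B)=1$.

If its length is at least $b$, then $B'\ne B$ is special. Applying \eqref{eq:gap} to a line through a centre, we find $b=2$ or $B'=\PP^3$. So $B$ is smooth in this case too.

After a step of fibre type, a birational step can only contract a $(-1)$--curve in the smooth locus of a surface. Hence $Y$ is admissible.

\smallskip
\emph{The case $\dim Y>0$.} By Lemma \ref{lem:adm}(ii), some ray of $Y$ has a minimal curve $R_Y$ with $0<P\cdot R_Y<b-1$. In particular $b\ge3$. Suppose that $B\to Y$ is birational. If $-K_Y\cdot R_Y\le b-1$, the transform of $R_Y$ violates \eqref{eq:gap}. Otherwise $Y\ne B$ is special and $R_Y$ may be taken to be a line through a centre. Its transform has anticanonical degree at most $2$ and again violates \eqref{eq:gap}.

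If $B\to Y$ is not birational, then $B$ is smooth. A rational curve $R'$ of least $A$--degree over the class of $R_Y$ is unsplit, and $-K_B\cdot R'\ge b$ by \eqref{eq:gap}. By Lemmas \ref{lem:loc}(ii) and \ref{lem:div} it spans a ray. It is a minimal curve of this ray because $R_Y$ is minimal. So $B$ is special, a contradiction.

\smallskip
\emph{The case $\dim Y=0$.} Now $P\equiv0$. Put $\theta=A/w=-K_B/(b-1)$, so that $\det\cE\equiv i\theta$. If $\rho(B)=1$, then $\sigma$ is covering, $B$ is connected by chains of deformations of $R$, and $M$ is nef by (J) or (U). On a general very free curve, $\cE\otimes\theta^{-1}$ is then nef of degree zero, so $\theta$ has integral degree there. By Lemma \ref{lem:int}, this contradicts \eqref{eq:M}.

If $\rho(B)\ge2$, then $B$ is a Fano manifold of pseudoindex $b-1$ and is not special. For $b\ge3$ it is $\PP^2\times\PP^2$, $(\PP^1)^3$, $\PP(T_{\PP^2})$ or the blow--up of $\PP^3$ at a point (see \cite{Wi1,Oc2,Wa}). For $b=2$ it is a del Pezzo surface. On a smooth anticanonical curve the very ample bundle $\cE$ has degree $iK_B^2\ge2i+1$, so $K_B^2\ge3$. In all these cases $\theta$ is very ample and has a member singular at the general point. Hence $A\cdot\gamma\ge2(k-1)\ge k$, against \eqref{eq:N}.

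\smallskip
We have proved that $B$ is special. Suppose $B\not\cong\PP^b$. Then $A=wh$ on a quadric, or $A=a\xi+a'\ff$ with $a,a'\ge w$ on a bundle. In both cases $2w\le A\cdot\gamma<k$. By \cite{CMSB}, $\dim\Loc(\sigma)_y<b$ for general $y\in\Loc(\sigma)$. So $-K\cdot\sigma\le b$ and $w\ge i-b\ge k-2$. Therefore $k=3$, $w=1$, we are in the scroll case, and for every $R$ the line $\sigma$ is covering with $-K\cdot\sigma=b$.

If $B$ is a bundle, this applies to the section on which $\xi$ is trivial, and Lemma \ref{lem:div} gives $B=\PP^1\times\PP^1$. So $B$ is a quadric and $A=h$. There are no jumping fibres by (J), and $\cE$ has degree $1+b=i$ on lines. By (U), $M$ is nef, against \eqref{eq:M}.
\end{proof}

\subsection{Fibrations over a projective space}

Now $B=\PP^b$ with $b\ge2$, and $M=H-h$ is integral, hence not nef. For a general line $\Lambda\subset\PP^b$, the manifold $X_\Lambda=f^{-1}(\Lambda)$ contains two general points of $X$. By (P1),
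\begin{equation}\label{eq:span}
\dim\langle X_\Lambda\rangle\ge2g+3.
\end{equation}

\begin{lemma}
One has $-K\cdot\sigma=b-1$.
\end{lemma}

\begin{proof}
Otherwise $\Loc(\sigma)_G$ has dimension at least $n-1$, and $M$ is nef on it. So $-K\cdot\sigma=b$, and $M$ is nef on a prime divisor $D\equiv\alpha M+\beta h$ contained in $\Loc(\sigma)_G$, with $\alpha\ge0$. If $\beta\le0$, any $M$--negative curve would lie in $D$. Hence $\beta=D\cdot\sigma>0$. If $\sigma$ were covering, we would have $X=\Loc(\sigma)_D$ and $M$ nef. So $D=\Loc(\sigma)$, and each $\Loc(\sigma)_y$ dominates $B$. Then $D\cap X_\Lambda$ is covered by $M$--trivial lines, whence $M^g\cdot D\cdot X_\Lambda=0$. As $\beta>0$, we get $M^{g+1}\cdot X_\Lambda<0$.

In the scroll case this is impossible, since $M$ is nef on $X_\Lambda$. By \eqref{eq:sigma}, the only other case is $g=i$, $w=g-b$. Then $X_\Lambda$ is a quadric fibration, of class $2H+e\ff$ in the projectivization of a globally generated bundle of rank $g+2$ and degree $d$ on $\Lambda$. Adjunction gives $d+e=g+1$, and \eqref{eq:span} gives $d\ge g+2$. So $M^{g+1}\cdot X_\Lambda=2d+e-2(g+1)=-e>0$, again a contradiction.
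\end{proof}

We are therefore in the scroll case. The rank of $\cE$ is $r=i$, with $r\ge b$ because $k\ge2$, and $c_1(\cE)=w+b+1=r+2$. The next result ends the proof of Theorem \ref{thm:main}.

\begin{proposition}
One has $b=2$, and $\cE$ has a resolution \eqref{eq:res}.
\end{proposition}

\begin{proof}
Let $\cF=\cE(-1)$, so that $c_1(\cF)=2$. On a general plane put $c=c_2(\cF)$ and $\chi=\chi(\cF)=r+5-c$.

Let $\Pi\cong\PP^{b-1}$ parametrize the lines $\Lambda$ through $f(x)$. Off a subset of codimension at least two, $|h-E|$ defines a smooth morphism $\tilde X\to\Pi$ of relative dimension $r$. For lines avoiding the jumping locus, the spaces $H^0(\cE_{|\Lambda})$ form a bundle of rank $2r+2$. On a pencil of lines its Euler characteristic is $\chi(\cE_{|\PP^2})=\chi+2r+2$, so its degree is $\chi$. The first jets of $H_{|X_\Lambda}$ at $x$ form a quotient of rank $r+1$ and degree $1$. The kernel $\cK$ thus has rank $r+1$ and degree $\chi-1$.

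Consider the map from the pull--back of $\cK$ to the bundle of first jets of $L$ relative to $\Pi$. It is generically bijective, because the tangent spaces of $X_\Lambda$ at $x$ and at a general point are disjoint. Put $u=(h-E)\cdot C\ge0$. Taking degrees on $C$ we find
\[
(\chi-1)u\le(r+1)-(n+1)+bu=bu-(b-1).
\]
Hence
\begin{equation}\label{eq:c2}
\chi\le b,\qquad c\ge r+5-b\ge5.
\end{equation}

Suppose $b\ge3$ and restrict to a general $\PP^3$. There $\cF$ is locally free and nef on every line; let $1+2t+ct^2+dt^3$ be its Chern polynomial. On the grassmannian of lines, the spaces $H^0(\cF_{|\Lambda})$ and $H^0(\cF(-1)_{|\Lambda})$ form bundles $\mathcal W$ and $\cU$, the latter of rank two. On the flag variety let $y,z$ be the Chern roots of the dual tautological bundle, with $y$ the hyperplane class of $\PP^3$. We have an exact sequence
\[
0\to\cU\otimes\cO(z)\to\mathcal W\to\cF\to0.
\]
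Let $s=y+z$, $s_{11}=yz$ and $s_2=s^2-s_{11}$ be the Schubert classes, and write $c(\cU)=1+es+q$. The class
\[
c(\mathcal W)=(1+2y+cy^2+dy^3)\bigl((1+z)^2+es(1+z)+q\bigr)
\]
comes from the grassmannian. So its push--forward, which is the divided difference in $y,z$, vanishes:
\[
(1+es+q)(2+cs+ds_2)+(2+es)(-1+cs_{11}+dss_{11})-s-2s_{11}+ds_{11}^2=0.
\]
Degrees one and two give $e=1-c$ and $2q=-(ec+d)s_2-e(c-2)s_{11}$. Using $ss_2=ss_{11}$, $s_2^2=s_{11}^2$ and $s_2s_{11}=0$, degrees three and four become
\[
(c-2)\bigl(3d-2c(c-1)\bigr)=0,\qquad d\,(d-c^2+3c-4)=0.
\]
For $c\ge5$ these imply $c^2-7c+12=0$, which is absurd. By \eqref{eq:c2}, $b=2$.

Now $\cE$ is a vector bundle. By \eqref{eq:span}, $H^0(\cE)\to H^0(\cE_{|\Lambda})$ is onto for general $\Lambda$. So the $(r+2)$--dimensional space $H^0(L)$ injects into $H^0(\Pi,\cK)$ and generically generates $\cK$. Thus $\deg\cK\ge1$, and $\chi=2$ by \eqref{eq:c2}.

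Then $\chi(\cE)=2r+4=h^0(\cE)$. By ampleness $H^2(\cE(j))=0$ for $j\ge-2$, so $H^1(\cE)=0$. Restricting to $\Lambda$ we get $h^0(\cE(-1))=2$ and $H^1(\cE(-1))=0$. Hence $\cE$ is $0$--regular and $H^0(\cE(-2))=0$. The module $H^0_*(\cE)$ has projective dimension at most one, generators in degrees $-1,0$ and relations in degrees $0,1$. A relation of degree $0$ would be a linear syzygy between the two sections of $\cE(-1)$, and would give a section of $\cE(-2)$. So there is none, and the minimal resolution is \eqref{eq:res}.
\end{proof}

\subsection{Remarks and examples}

The bound $2^n+1$ is proposed in \cite{CR} for the degree of normal OADP varieties. For manifolds of Picard number at least two, the sharp bound is quadratic.

\begin{corollary}
The largest degree of an OADP manifold of dimension $n\ge2$ and Picard number at least two is $(n^2+n+4)/2$.
\end{corollary}

\begin{proof}
The degrees in Theorem \ref{thm:main}(i)--(iii) are $n+2$, $2n$, $2n+1$ and $(n^2+n+4)/2$. The last two numbers agree for $n=2$.
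\end{proof}

\begin{corollary}\label{cor:dim}
Let $n\ge5$, and assume that $n+3=2^s$ or $n+3=3\cdot2^s$. The OADP manifolds of dimension $n$ are those in Theorem {\rm\ref{thm:main}(i)--(iii)} and, for $n=9$, the grassmannian $\mathbb G(2,5)\subset\PP^{19}$ of planes in $\PP^5$.
\end{corollary}

\begin{proof}
In case (iv) the odd number $2\delta+1\ge3$ divides $n+3$. So $n+3=3\cdot2^s$ and $\delta=1$. By \cite[Corollary 5.11]{CR}, the OADP manifolds with $\delta=1$ and Picard number one are the four lagrangian grassmannians, of dimensions $6$, $9$, $15$ and $27$. Only the second has a dimension of the required form.
\end{proof}

\begin{remark}
In particular, the smooth OADP fivefolds in $\PP^{11}$ are the rational normal scrolls of degree $7$, the Edge varieties of degrees $10$ and $11$, and the scrolls over the plane of degree $17$. Case (iv) does occur with $\delta>1$: the fourfold linear section of the spinor tenfold (see \cite[\S2]{CMR}) has $k=1$ and $\delta=3$. Prime Fano manifolds with $\delta>1$ are the only OADP manifolds left unclassified by Theorem \ref{thm:main} together with \cite{CR}.
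\end{remark}

\end{document}
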